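# Coordination via Coded Actions over a Finite Horizon with Application to Joint Source-Channel Coding

Claude

*Autonomous unpublished manuscript*

**Abstract.** Two agents act repeatedly to maximize a common payoff that depends on an i.i.d. state. The first knows the whole state sequence. The second observes the past outputs of a noisy channel driven by the actions, with or without the past states. Larrousse, Lasaulce, and Bloch, with a converse completed by Larrousse, Lasaulce, and Wigger, identified the limit $V$ of the best average payoff $V_N$ over $N$ stages. We determine the worst-case speed of this convergence. The gap $V-V_N$ is $O((\log N/N)^{2/5})$ whenever $V$ is below the payoff of costless communication, and $O(N^{-1/3}(\log N)^{-2/3})$ otherwise. When the past states are not observed, both orders are attained, logarithms included. Our converse also shows that the expected distortion in joint source-channel coding can converge as slowly as $\sqrt{\log n/n}$, which answers a question of Kochman, Ordentlich, and Polyanskiy.

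## I. Introduction

Let $\mathcal S,\mathcal A,\mathcal B$ be finite sets, let $w:\mathcal S\times\mathcal A\times\mathcal B\to[0,1]$, and let $S_1,\dots,S_N$ be i.i.d. states. Two agents seek to maximize
$$\frac1N\sum_{t=1}^N \mathbb E\, w(S_t,A_t,B_t).\tag{1}$$
Agent 1 chooses $A_t$ knowing all $N$ states. Agent 2 chooses $B_t$ from noisy observations of the earlier stages, so anything it knows about $S_t$ must have been encoded in earlier actions of Agent 1. Write $V_N$ for the maximum of (1).

The main theorems of Larrousse, Lasaulce, and Bloch [1] describe what the agents can achieve as $N\to\infty$ by a single-letter information constraint. They do not say how much is lost over a given horizon. This matters in the power control application of [1], where $N$ is the number of slots over which a wireless channel can be forecast. We bound the loss for every model in [1] and show that the bounds cannot be improved in general.

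### A. Related work

Gossner, Hernández, and Neyman [2] found $\lim V_N$ when Agent 2 sees past states and actions perfectly. Cuff and Zhao [3] gave an information-theoretic treatment of that case. Noisy observations were handled in [1, Thms. 4 and 5, Cor. 12], with a full characterization when Agent 2 sees the past states and a sufficient condition when it does not. Larrousse, Lasaulce, and Wigger [4] proved that this condition is also necessary. Le Treust [5] treated related source-channel models. All these characterizations concern the limit.

Massicot, Cervia, and Le Treust [6] recently gave a finite-blocklength achievability bound for empirical coordination. In their model a noiseless message reaches the decoder before it acts, so neither channel noise nor causality is present. We know of no earlier determination of the speed of convergence for the model of [1].

The closest converse is due to Kochman, Ordentlich, and Polyanskiy [7]. For a binary source sent over a binary symmetric channel with bandwidth expansion, they proved that the expected distortion exceeds its limit by $\Omega(n^{-1/2})$. Separate coding gives $O(\sqrt{\log n/n})$, a bound that goes back to Pilc [8], and [7] asks whether $n^{-1/2}$ is achievable in general.

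We take from [7] the idea that a good code must also work on slightly perturbed channels. In place of their broadcast bound, we combine an identity of the area-theorem type [9] with posterior replicas, a standard tool of statistical physics [10]. Our strategies keep the block-Markov and Gel'fand–Pinsker [11] structure of [1], and select codewords by rejection sampling, as in [12].

### B. Contributions

- We bound $V-V_N$ for all finite alphabets, payoffs, and channels, under both observation structures of [1] (Theorem 3). The blocks of the code have varying lengths and target distributions.
- We prove matching lower bounds when Agent 2 does not see the past states. When it does, we prove that the worst-case exponent is still $1/3$ (Theorem 14).
- We raise the lower bound of [7] to $\Omega(\sqrt{\log n/n})$, which is the exact order (Corollary 15).

## II. Problem statement

Table I lists the notation. The variables $S,A,B$ are called $X_0,X_1,X_2$ in [1]. Logarithms are natural, and implied constants may depend on the model but not on $N$.

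**Table I. Notation.**

| Symbol | Meaning |
|---|---|
| $Z^t$, $Z_{t+1}^N$ | $(Z_1,\dots,Z_t)$, $(Z_{t+1},\dots,Z_N)$ |
| $Z_{-i}$ | A sequence with its $i$th term removed |
| $h$ | Binary entropy function |
| $d$ | Hamming distance |
| $D$ | Relative entropy |
| $\overline Q$ | Marginal of $Q$ on $(S,A,B)$ |

The states have law $\rho$, which we may assume has full support. At stage $t$, a memoryless channel $\Gamma(y|s,a,b)$ produces an output $Y_t$ in a finite set $\mathcal Y$. The strategies have the form
$$\begin{aligned}
\text{case I:}&\quad A_t=\sigma_t(S^N),\quad B_t=\tau_t(S^{t-1},Y^{t-1}),\\
\text{case II:}&\quad A_t=\sigma_t(S^N),\quad B_t=\tau_t(Y^{t-1}).
\end{aligned}$$
Case I is case II with output $(S,Y)$. We therefore work in case II unless stated otherwise, and apply the definitions to case I through this substitution. Shared randomness does not increase $V_N$, since one can fix its best realization.

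**Definition 1.** A law is *admissible* if it has the form
$$Q(s,a,b,u,y)=\rho(s)Q(a,b,u|s)\Gamma(y|s,a,b),$$
where $u$ ranges over a finite set $\mathcal U$. Put
$$R(Q)=I(S;B),\qquad C(Q)=I(U;Y|B)-I(U;S|B).$$
The *surplus* of $Q$ is
$$\psi(Q)=C(Q)-R(Q)=I(U;Y|B)-I(U,B;S).$$
Finally, let
$$v(r)=\max\{\mathbb E_Qw:\ Q\text{ admissible},\ \psi(Q)\ge r\},\qquad V=v(0).$$

The information constraint of [1], [4] is $\psi(Q)\ge0$. One can reduce $|\mathcal U|$ to $|\mathcal S||\mathcal A||\mathcal B|$ without changing $\overline Q$ or $\psi(Q)$ [4, App. A]. We always do so. The maximum is then attained whenever its constraint is feasible.

The payoffs of semi-coordinated play and of costless communication are
$$V_1=\max_b\mathbb E\max_a w(S,a,b),\qquad V_c=\mathbb E\max_{a,b}w(S,a,b).$$
Both $V_N$ and $V$ lie between these two values.

**Lemma 2.**

1. Given admissible laws $Q_i$ and probability weights $\alpha_i$, there is an admissible $Q$ with $\overline Q=\sum\alpha_i\overline Q_i$ and $\psi(Q)\ge\sum\alpha_i\psi(Q_i)$. In particular, $v$ is concave.
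2. If $\Gamma$ does not depend on $a$, then $\psi(Q)\ge0$ forces $S$ and $B$ to be independent, and $V=V_1$. Otherwise there is an admissible $Q_0$ with $B$ constant and $\psi_0:=\psi(Q_0)>0$.

*Proof.* For 1), draw the index $T$ independently of $S$ and use $(U,T)$ as the auxiliary variable. Then $I(U,T,B;S)=I(U,B;S|T)$ and $I(U,T;Y|B)\ge I(U;Y|B,T)$.

For 2), if $\Gamma$ does not depend on $a$, then $U-(S,B)-Y$ is a Markov chain. Hence $C(Q)\le0$, which forces $R(Q)=0$. Otherwise, let $\Gamma(\cdot|s,a_0,b)\ne\Gamma(\cdot|s,a_1,b)$. Take $B=b$ and a fair bit $U$ independent of $S$. Put $A=a_U$ if $S=s$, and $A=a_0$ if not. The surplus is $I(U;Y)>0$. ∎

Our main result is the following.

**Theorem 3.** In both cases I and II, $V_N\le V$ for every $N$, and:

1. If $V<V_c$, then
$$V-V_N=O\big((\log N/N)^{2/5}\big).$$
2. If $V=V_c$, then
$$V-V_N=O\big(N^{-1/3}(\log N)^{-2/3}\big).$$
3. If $v(r)=V_c$ for some $r>0$, then $V-V_N=O(\log N/N)$.

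In case II, each of 1) and 2) is the exact order of $V-V_N$ for some model satisfying its hypothesis. In case I, some model has $V-V_N=\Omega(N^{-1/3}/\log N)$.

Section III develops the tools. The upper bounds are proved in Section IV and the lower bounds in Section V.

## III. Information constraints over a finite horizon

### A. Necessary conditions

We first recall the converse of [4], which holds at every horizon.

**Proposition 4 ([4]).** $V_N\le V$.

*Proof.* Let $U_t=(S_{t+1}^N,Y^{t-1})$, which determines $B_t$. The law of $(S_t,A_t,B_t,U_t,Y_t)$ is admissible. Independence of the states and the Csiszár sum identity give
$$\sum_tI(S_t;U_t,B_t)=\sum_tI(S_t;Y^{t-1}|S_{t+1}^N)=\sum_tI(S_{t+1}^N;Y_t|Y^{t-1})\le\sum_tI(U_t;Y_t|B_t).$$
The surpluses thus have a nonnegative sum, and Lemma 2 applies. ∎

The next constraint concerns a single window of stages. It says that nearly optimal reproduction with a small failure probability forces part of the channel capacity to go unused.

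**Definition 5.** A channel $\Gamma(y|a)$ is *regular* if its matrix is square, invertible, and strictly positive, and its capacity $C_\Gamma$ is attained by an input law $p^*$ of full support. We write $q=p^*\Gamma$.

For a regular channel, $D(\Gamma(\cdot|a)\|q)=C_\Gamma$ for every $a$.

**Theorem 6.** Let $\Gamma$ be regular, and let $\beta>0$ and $\delta\in[0,1/2)$ satisfy
$$\beta C_\Gamma=\log2-h(\delta),\qquad \beta H(q)>\log 2.\tag{2}$$
Consider integers $m$ and $n=\beta m$, and finite-valued random variables $F,S^m,A^n,Y^n,B^m$ such that:

- $S^m$ is uniform on $\{0,1\}^m$;
- given $(F,S^m,A^n)$, the law of $Y^n$ is $\prod_i\Gamma(\cdot|A_i)$;
- $B^m\in\{0,1\}^m$ is a function of $(F,Y^n)$.

There is $\varepsilon\in(0,1)$, depending only on $\Gamma$ and $\beta$, such that for $m\ge1/\varepsilon$ and $\eta\in[1/m,\varepsilon]$ the following inequalities cannot all hold:
$$I(S^m;F)\le\varepsilon m,\tag{3}$$
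$$\mathrm P\big(d(S^m,B^m)>(\delta+\varepsilon)m\big)\le\eta,\tag{4}$$
$$D(\mathrm P_{Y^n|F}\,\|\,q^{\otimes n}\,|\,\mathrm P_F)\le\varepsilon\sqrt{m\log(1/\eta)}.\tag{5}$$

*Proof.* Suppose (3)–(5) hold along a sequence of examples with $\varepsilon\to0$. Then $m\to\infty$ and $\eta\to0$. All $o(\cdot)$ terms refer to this sequence.

*Perturbing the channel.* Let $\Gamma_\theta(y|a)=(1-\theta)\Gamma(y|a)+\theta q(y)$. Let $\mathrm P_\theta$ be the law obtained by replacing $\Gamma$ with $\Gamma_\theta$, keeping the law of $(F,S^m,A^n)$ and the map defining $B^m$. Put
$$\kappa=1+\max_a\sum_y\frac{(q(y)-\Gamma(y|a))^2}{\Gamma(y|a)},\qquad \theta_0=\sqrt{\frac{\log(1/\eta)}{2\kappa n}}.$$
Since $\eta\ge1/m$, we have $\theta_0\to0$.

For $0\le\theta\le\theta_0$, the second moment of $d\mathrm P_\theta/d\mathrm P_0$ under $\mathrm P_0$ is at most $(1+\kappa\theta^2)^n\le\eta^{-1/2}$. By the Cauchy–Schwarz inequality, the event in (4) has $\mathrm P_\theta$-probability at most $\eta^{1/4}$. Hence $\mathbb E_\theta d(S^m,B^m)\le(\delta+o(1))m$, and
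$$I_\theta(S^m;B^m)\ge m\big(\log2-h(\delta)-o(1)\big)=nC_\Gamma-o(n).$$
The channel $\Gamma_\theta$ is a degraded version of $\Gamma$, and $S^m-A^n-B^m$ is a Markov chain given $F$. Thus, uniformly in $\theta\le\theta_0$,
$$\begin{aligned}
I_\theta(A^n;Y^n|F,B^m)&=I_\theta(A^n;Y^n|F)-I_\theta(A^n;B^m|F)\\
&\le nC_\Gamma-I_\theta(S^m;B^m|F)\\
&\le nC_\Gamma-I_\theta(S^m;B^m)+I(S^m;F)\le o(n).
\end{aligned}\tag{6}$$

*Choosing the perturbation.* Let $\mathcal D(\theta)$ be the left side of (5) under $\mathrm P_\theta$. Let $q_i$ be the conditional law of $Y_i$ given $(F,Y_{-i})$ under $\mathrm P_\theta$.

For a fixed value of $F$, write $p_\theta$ for the conditional law of $Y^n$, which is strictly positive. Since $(1-\theta)\partial_\theta\Gamma_\theta=q-\Gamma_\theta$,
$$(1-\theta)\,\partial_\theta p_\theta(y^n)=\sum_i p_\theta(y_{-i})\big[q(y_i)-p_\theta(y_i|y_{-i})\big].$$
Multiply by $\log(p_\theta(y^n)/q^{\otimes n}(y^n))$ and sum over $y^n$. In the $i$th term, this logarithm is $\log(p_\theta(y_i|y_{-i})/q(y_i))$ plus a function of $y_{-i}$, and that function contributes zero. Averaging over $F$ gives
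$$-(1-\theta)\mathcal D'(\theta)=\sum_i\mathbb E_\theta\big[D(q_i\|q)+D(q\|q_i)\big].$$
As $\mathcal D(\theta_0)\ge0$, the mean value theorem and (5) yield $\theta\in(0,\theta_0)$ with
$$\sum_i\mathbb E_\theta D(q_i\|q)\le\mathcal D(0)/\theta_0\le\varepsilon\sqrt{2\kappa mn}=o(n).$$
We work under this $\mathrm P_\theta$ from now on. Pinsker's inequality gives $\sum_i\mathbb E\|q_i-q\|_1=o(n)$. By uniform continuity of entropy,
$$H(Y^n|F)\ge\sum_iH(Y_i|F,Y_{-i})=nH(q)-o(n).\tag{7}$$

*Identifying the posterior marginals.* Let $e_i$ be the law of $A_i$ given $(F,Y_{-i})$. Then $q_i-q=(1-\theta)(e_i-p^*)\Gamma$. Since $\Gamma$ is invertible, $\sum_i\mathbb E\|e_i-p^*\|_1=o(n)$.

The law $\pi_i$ of $A_i$ given $(F,Y^n)$ is proportional to $e_i(a)\Gamma_\theta(Y_i|a)$. This is a Lipschitz function of $(e_i,\theta)$, because the entries of $\Gamma_\theta$ are bounded below. With $p^*_y(a)=p^*(a)\Gamma(y|a)/q(y)$, we obtain
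$$\sum_i\mathbb E\|\pi_i-p^*_{Y_i}\|_1=o(n).\tag{8}$$
No two columns of $\Gamma$ are proportional and $p^*$ has full support, so $\omega:=\min_{y\ne y'}\|p_y^*-p^*_{y'}\|_1>0$.

*Drawing replicas.* Let $\mathbf A$ consist of $k$ conditionally independent samples from the law of $A^n$ given $(F,Y^n)$. The empirical law of their $i$th coordinates is within $\sqrt{|\mathcal A|/k}$ of $\pi_i$ in expected $\ell_1$ distance.

Estimate $Y_i$ by the letter $y$ for which $p_y^*$ is nearest to this empirical law. By (8) and Markov's inequality, the error probability averaged over $i$ is at most $(2/\omega)\sqrt{|\mathcal A|/k}+o(1)$.

Put $2\zeta=H(q)-(\log2)/\beta$, which is positive by (2). By Fano's inequality, a sufficiently large fixed $k$ gives $H(Y^n|\mathbf A)\le n\zeta$ for all late terms of the sequence. Together with (7), this gives
$$I(\mathbf A;Y^n|F)\ge m\log2+n\zeta-o(n).$$
On the other hand, the replicas are independent given $(F,Y^n)$, and each has the same joint law with $(F,Y^n)$ as $A^n$. By (6),
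$$\begin{aligned}
I(\mathbf A;Y^n|F)&\le H(B^m)+I(\mathbf A;Y^n|F,B^m)\\
&\le m\log2+k\,I(A^n;Y^n|F,B^m)=m\log2+o(n).
\end{aligned}$$
These two bounds contradict each other. ∎

The strict inequality in (2) is needed. For a binary symmetric channel with $\beta=1$, the uncoded choice $A^n=S^m$, $B^m=Y^n$, with $F$ constant, satisfies (3)–(5) for every $\varepsilon$ once $m$ is large.

### B. Sufficient conditions

In the next scheme, Agent 2 holds a reserve of bits that describe its future actions. An individual block may violate the information constraint, provided the reserve never runs out.

**Theorem 7.** There is $K\ge1$, depending only on the alphabet sizes, with the following property. Let $N\ge2$. Let $Q_0,\dots,Q_J$ be admissible, with $B$ constant under $Q_0$. Let $m_0,\dots,m_J\ge\log N$ be integers with sum at most $N$, and suppose
$$\sum_{i=0}^j\Big(m_i\psi(Q_i)-K\sqrt{m_i\log N}\Big)\ge Km_{j+1}\qquad(0\le j<J).\tag{9}$$
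Divide the first stages into consecutive blocks of lengths $m_0,\dots,m_J$. Then there are strategies with shared randomness under which, for every $j$, the law of the states and actions of block $j$ is within $11/N$ of $\overline Q_j^{\otimes m_j}$ in total variation.

We use two standard estimates, proved in the Appendix.

**Lemma 8.** There is $K_0\ge2$, depending only on the alphabet sizes, with the following property. Let $\imath$ be the information density of $I(S;B)$, $I(U;S|B)$, or $I(U;Y|B)$ under an admissible law. If $N\ge2$ and $m\ge\log N$, then a sum of $m$ independent copies of $\imath$ deviates from its mean by more than $K_0\sqrt{m\log N}$ with probability at most $N^{-2}$.

**Lemma 9.** Let $P$ be a law of $(Z,Z')$, let $P(\cdot|z)\ll P'(\cdot|z)$, and put $f=P(z'|z)/P'(z'|z)$. Let $T\ge1$. Given $Z$, draw $M$ independent candidates from $P'(\cdot|Z)$, and accept each independently with probability $(f/T)\mathbf 1\{f\le T\}$. Select the first accepted candidate, or the first candidate if none is accepted. Then the law of $Z$ and the selected candidate is within $P(f>T)+e^{-M/T}$ of $P$ in total variation.

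*Proof of Theorem 7.* A subscript $j$ on an information quantity refers to $Q_j$. Put $\gamma_j=K_0\sqrt{m_j\log N}$, so that $2\log N\le\gamma_j\le K_0m_j$. Set $\ell_0=0$ and
$$\ell_j=\Big\lceil\frac{m_jR_j+2\gamma_j}{\log2}\Big\rceil\quad(j\ge1),\qquad k_j=\max\Big\{0,\Big\lfloor\frac{m_jC_j-4\gamma_j}{\log2}\Big\rfloor\Big\}\quad(j\ge0).$$
Then $\ell_j\log2\le m_jR_j+3\gamma_j$ and $k_j\log2\ge m_jC_j-5\gamma_j$. With $K=8K_0+\log|\mathcal S|$, condition (9) implies
$$k_0+\dots+k_j\ge\ell_1+\dots+\ell_{j+1}\qquad(0\le j<J).\tag{10}$$

*Codebook generation.* Do the following independently for each block $j$. Draw $2^{\ell_j}$ independent words $\mathbf b(i)$ from $Q_{j,B}^{\otimes m_j}$. For each $i$ and each $\mu\in\{0,1\}^{k_j}$, draw
$$\nu_j=\lceil \exp(m_jI_j(U;S|B)+2\gamma_j)\rceil$$
independent words $\mathbf u(i,\mu,l)$ from $Q_{j,U|B}^{\otimes m_j}(\cdot|\mathbf b(i))$. Block 0 has a single, constant action word.

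*Source encoding.* Before play begins, Agent 1 selects an index $i_j$ for each $j\ge1$. It applies Lemma 9 to the states of block $j$ and the candidates $\mathbf b(i)$, with target $Q_{j,SB}^{\otimes m_j}$ and $T=e^{m_jR_j+\gamma_j}$.

It then concatenates the indices as a bit string, pads with zeros, and cuts the string into messages $\mu_0,\mu_1,\dots$ of $k_0,k_1,\dots$ bits. By (10), the messages $\mu_0,\dots,\mu_{j-1}$ contain all of $i_1,\dots,i_j$. Hence $\mu_j$ is a function of $i_{j+1},\dots,i_J$. In particular, it is independent of the states, codebooks, and random choices of block $j$.

*Channel encoding.* In block $j$, Agent 1 applies Lemma 9 to the candidates $\mathbf u(i_j,\mu_j,\cdot)$. Here $Z$ consists of the states and $\mathbf b(i_j)$, the target is $Q_{j,SBU}^{\otimes m_j}$, and $T=\exp(m_jI_j(U;S|B)+\gamma_j)$. It then draws its actions letter by letter from $Q_{j,A|SBU}$. Choices are arbitrary where a conditional law is undefined.

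*Decoding.* In block $j$, Agent 2 plays the word $\mathbf b=\mathbf b(i)$ specified by the bits decoded so far. If $k_j>0$, it then looks for the unique $\mu$ such that some word $\mathbf u=\mathbf u(i,\mu,l)$ satisfies
$$\log\frac{Q_j^{\otimes m_j}(\mathbf y|\mathbf u,\mathbf b)}{Q_j^{\otimes m_j}(\mathbf y|\mathbf b)}\ge m_jI_j(U;Y|B)-\gamma_j.\tag{11}$$
No word passes if the denominator vanishes. If there is no unique $\mu$, the decoded message is arbitrary.

*Analysis.* Consider the system in which Agent 2 is told $i_j$ before each block $j$. It coincides with the real system until its first decoding error.

By Lemmas 8 and 9, each of the two selections costs at most $N^{-2}+\exp(-e^{\gamma_j})\le2N^{-2}$ in total variation. In the aided system, the five sequences of block $j$ therefore have a joint law within $4N^{-2}$ of $Q_j^{\otimes m_j}$. By Lemma 8, the selected word fails (11) with probability at most $5N^{-2}$.

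Given $(\mathbf b,\mathbf y)$, a word attached to a wrong message has law $Q_{j,U|B}^{\otimes m_j}(\cdot|\mathbf b)$. By Markov's inequality, it passes (11) with probability at most $\exp(\gamma_j-m_jI_j(U;Y|B))$. When $k_j>0$, the number of such words is at most
$$2^{k_j}\nu_j\le2\exp(m_jI_j(U;Y|B)-2\gamma_j).$$
One of them passes with probability at most $2e^{-\gamma_j}\le2N^{-2}$.

There are at most $N$ blocks, so the two systems differ with probability at most $7/N$. The total distance is at most $7/N+4/N^2\le11/N$. ∎

**Corollary 10.** Suppose $\Gamma$ depends on $a$. There is an integer $K'$ with the following property. Let $m_1,\dots,m_{J+1}\ge\log N$ be integers such that $K'm_1+\sum_{j=1}^Jm_j\le N$ and
$$r_j:=K\,\frac{m_{j+1}-m_j+\sqrt{m_j\log N}}{m_j}\le\psi_0\qquad(1\le j\le J).$$
Then
$$N(V-V_N)\le\sum_{j=1}^Jm_j\big(V-v(r_j)\big)+\Big(N-\sum_{j=1}^Jm_j\Big)+11.\tag{12}$$

*Proof.* Take $Q_0$ from Lemma 2. Choose $K'\ge1$ with $K'\psi_0-K\sqrt{K'}\ge K$, and put $m_0=K'm_1$. The term $i=0$ of (9) is then at least $Km_1$.

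For $i\ge1$, any $Q_i$ with $\psi(Q_i)\ge r_i$ makes the $i$th term at least $K(m_{i+1}-m_i)$. Thus (9) follows by telescoping. Choose $Q_i$ to attain $v(r_i)$, and use $0\le w\le1$. ∎

The same construction gives a speed for the empirical coordination theorem of [1], including targets on the boundary of the information constraint.

**Corollary 11.** If $Q$ is admissible and $\psi(Q)\ge0$, there are deterministic strategies under which the type $\mathrm T_N$ of $(S^N,A^N,B^N)$ satisfies
$$\mathbb E\|\mathrm T_N-\overline Q\|_1=O\big((\log N/N)^{1/3}\big).$$

*Proof.* It suffices to find strategies with shared randomness. If $\Gamma$ does not depend on $a$, then $B$ is independent of $S$, and the agents can generate i.i.d. triples of law $\overline Q$.

Otherwise, use the construction of Corollary 10 with as many blocks of length $m=\lceil N^{2/3}(\log N)^{1/3}\rceil$ as fit. Each requires surplus $r=K\sqrt{\log N/m}$. By Lemma 2, this is obtained by mixing $Q$ with $Q_0$, giving the latter weight $r/\psi_0$. The type of each such block is within $O(r+m^{-1/2}+N^{-1})$ of $\overline Q$ in expectation. The other stages number $O(m)$. ∎

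## IV. Expected payoff optimization

If $V=V_1$, then $V_N=V$ for every $N$ by Proposition 4. We therefore assume $V>V_1$ in this section. By Lemma 2, $\Gamma$ depends on $a$, and $v$ is finite and concave on $(-\infty,\psi_0]$.

### A. The function $v$ near the origin

Call $(s,b)$ a *hole* of $Q$ if $Q(b)>0$ and $Q(s,b)=0$. Filling a hole produces surplus cheaply.

**Lemma 12.** If an admissible $Q$ has a hole, there are $c>0$ and admissible laws $Q_t$ such that, for all small $t>0$,
$$\mathbb E_{Q_t}w\ge\mathbb E_Qw-t,\qquad\psi(Q_t)\ge\psi(Q)+ct\log(1/t).$$

*Proof.* Let $(s,b)$ be a hole. Choose any $a$, and choose $y_0$ with $\Gamma(y_0|s,a,b)>0$. If $Q(b,y_0)>0$, choose $u$ with $Q(u,b,y_0)>0$. Otherwise choose any $u$ with $Q(u,b)>0$.

Obtain $Q_t$ by moving mass $t$ from an atom $(s,a',b',u')$ of positive mass to $(s,a,b,u)$, and then applying $\Gamma$. This preserves $\rho$ and changes the payoff by at most $t$. Now write
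$$\psi=H(S,U,B)+H(B,Y)-H(U,B,Y)-H(B)-H(S).$$
Each entropy changes by $\log(1/t)$ times the mass placed outside the old support of its marginal, plus $O(t)$. The coefficient of $t\log(1/t)$ in $\psi(Q_t)-\psi(Q)$ is therefore
$$1-\Gamma\big(\{y:Q(b,y)>0,\ Q(u,b,y)=0\}\,\big|\,s,a,b\big).$$
The set in this expression omits $y_0$, so the coefficient is positive. ∎

**Proposition 13.** There are $\kappa>0$ and $r_0\in(0,\min\{\psi_0,1/2\}]$ such that:

1. If $V<V_c$, there is $\lambda>0$ with $V-v(r)\le\lambda r+\kappa r^2$ for $|r|\le r_0$.
2. If $V=V_c$, then $V-v(r)\le\kappa r/\log(1/r)$ for $0<r\le r_0$.

*Proof.* Let $Q$ attain $v(0)$. Call $Q$ *flat* if $w(s,a,b)$ depends only on $s$ on its support.

A flat $Q$ must have a hole. Otherwise, Agent 2 could always play one action $b$ with $Q(b)>0$, and Agent 1 could answer each $s$ with an $a$ such that $Q(s,a,b)>0$. This would give $V_1\ge V$.

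If $V=V_c$, then $Q$ is flat and so has a hole. Lemma 12 with $t=2r/(c\log(1/r))$ proves 2).

Now let $V<V_c$, and let $-\lambda$ be a supergradient of $v$ at $0$. Taking $U$ constant shows that $v(-\log|\mathcal S|)=V_c>V$, so $\lambda>0$. Every admissible $Q'$ satisfies
$$\mathbb E_{Q'}w+\lambda\psi(Q')\le V.\tag{13}$$
Thus $\psi(Q)=0$, and $Q$ attains equality in (13). By Lemma 12, $Q$ has no hole, so it is not flat.

There are therefore two atoms $(s,a,b,u)$ and $(s,a',b',u')$ of positive mass with different payoffs. Move mass $t$, of either sign, from one to the other. The payoff becomes $V+gt$ with $g\ne0$. For small $|t|$ no marginal changes its support, so the surplus is a smooth function of $t$. By (13), its derivative at $0$ is $-g/\lambda\ne0$.

By the inverse function theorem, every small surplus $r$ is obtained at some $t=-\lambda r/g+O(r^2)$. The corresponding payoff is $V-\lambda r+O(r^2)$, which proves 1). ∎

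### B. Choice of the block lengths

*Proof of Theorem 3, part 1).* Fix an integer $t_*\ge4K/r_0$, and let $n=\lceil(N/\log N)^{1/5}\rceil$. For large $N$, set
$$(t_1,\dots,t_{J+1})=(t_*,\,t_*+1,\,\dots,\,n-1,\,n,\,n-1,\,\dots,\,t_*),$$
so that $J\le2n$. Define
$$\Sigma=K't_*^2+\sum_{j=1}^Jt_j^2,\qquad \alpha=\lfloor N/\Sigma\rfloor,\qquad m_j=\alpha t_j^2.$$
Then $\Sigma\sim\frac23n^3$ and $\alpha\sim\frac32n^2\log N$. For large $N$, it follows that
$$\sqrt{m_j\log N}\le\alpha t_j/n\le\alpha,\qquad|m_{j+1}-m_j|\le3\alpha t_j,\qquad|r_j|\le4K/t_j\le r_0.$$
Because $m_{J+1}=m_1$, the differences of block lengths cancel in the first-order term:
$$\sum_jm_jr_j=K\sum_j\sqrt{m_j\log N}\le2K\alpha n.$$
Moreover,
$$\sum_jm_jr_j^2\le32K^2\alpha n,\qquad N-\sum_{j=1}^Jm_j\le K'\alpha t_*^2+\Sigma=O(\alpha n).$$
Proposition 13 and (12) now give
$$N(V-V_N)=O(\alpha n)=O\big(N^{3/5}(\log N)^{2/5}\big).\qquad∎$$

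*Proof of part 2).* Since $V=V_c$, no stage has expected payoff above $V$. A strategy for a longer horizon can be truncated, with Agent 1 simulating the missing states. Hence $N(V-V_N)$ is nondecreasing in $N$.

Fix an integer $t_*\ge\max\{4K/r_0,16K^2\}$. Put $\alpha=\lceil\log 2N\rceil$, $t_j=t_*+j-1$, and $m_j=\alpha t_j^2$. Let $J$ be the least integer with $\sum_{j\le J}m_j\ge N$. Then $J=\Theta((N/\log N)^{1/3})$, and $N'=K'm_1+\sum_{j\le J}m_j$ lies in $[N,2N]$ for large $N$.

Apply Corollary 10 at horizon $N'$. We have $0<r_j\le4K/t_j$, so Proposition 13 gives $V-v(r_j)=O(1/(t_j\log t_j))$. Therefore
$$N(V-V_N)\le N'(V-V_{N'})=O\Big(\alpha\sum_{j\le J}\frac{t_j}{\log t_j}\Big)=O\Big(\frac{\alpha J^2}{\log J}\Big)=O\big(N^{2/3}(\log N)^{-2/3}\big).\qquad∎$$

*Proof of part 3).* We may assume $r\le r_0$. Use as many blocks of length $\lceil(K/r)^2\log N\rceil$ as fit. Then $v(r_j)=V$ for all $j$, and the right side of (12) is $O(\log N)$. ∎

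Informally, the exponent $2/5$ balances two costs. A reserve of size $x$ limits the blocks to length $O(x)$, so protection against noise costs about $N\sqrt{\log N/x}$. Building the reserve and later spending it costs only about $x^2/N$, because the first-order terms cancel. The next section shows that no strategy avoids this tradeoff in general.

## V. Guessing a state over a noisy channel

Let $\mathcal S=\mathcal B=\{0,1\}$, let $\rho$ be uniform, and let $w(s,a,b)=\mathbf 1\{s=b\}$. Let $\Gamma(y|a)$ be a regular channel with
$$H(q)>\log2,\qquad C_\Gamma=\log2-h(\delta),\quad \delta\in[0,1/2).$$

In both cases I and II, $V_c=1$ and $V=1-\delta$. Indeed, $C(Q)\le I(U;Y|S,B)\le C_\Gamma$, so $\psi(Q)\ge0$ forces $Q(S\ne B)\ge\delta$. Equality is attained by letting $B$ be $S$ flipped with probability $\delta$, and taking $U=A\sim p^*$ independent of $(S,B)$.

An example is the ternary symmetric channel with total error probability $p$. It has $H(q)=\log 3$ and capacity $\log3-h(p)-p\log2$. The capacity equals $\log2$ at a point $p_c\approx0.104$. Thus $p=p_c$ gives $\delta=0$, and every $p\in(p_c,2/3)$ gives $\delta>0$.

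### A. Lower bounds on the gap

The following result completes the proof of Theorem 3.

**Theorem 14.** For each such game there is $c>0$ such that, for all large $N$:

1. In case II with $\delta>0$, $\;V-V_N\ge c(\log N/N)^{2/5}$.
2. In case II with $\delta=0$, $\;V-V_N\ge cN^{-1/3}(\log N)^{-2/3}$.
3. In case I with $\delta=0$, $\;V-V_N\ge cN^{-1/3}/\log N$.

*Proof.* Fix optimal deterministic strategies. Let $E_t=S_t\oplus B_t$ and
$$L=N(V-V_N)=\sum_t\mathbb EE_t-N\delta.$$
In both cases, $(Y^t,E^t)$ determines $S^t$ recursively. Hence $I(S^t;Y^t)\ge t\log2-H(E^t)$. Regularity of $\Gamma$ and independence of the states give
$$tC_\Gamma-D(\mathrm P_{Y^t}\|q^{\otimes t})=I(S^N;Y^t)=I(S^t;Y^t)+I(S_{t+1}^N;S^t,Y^t).$$
Combining these two facts, we obtain for every $t\le N$
$$D(\mathrm P_{Y^t}\|q^{\otimes t})+I(S_{t+1}^N;S^t,Y^t)\le H(E^t)-th(\delta).\tag{14}$$

Divide the horizon into $k=\lfloor N/m\rfloor\ge N/(2m)$ windows $W_j=\{t_j+1,\dots,t_j+m\}$, where $t_j=(j-1)m$, and a remainder. Put
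$$D_j=D(\mathrm P_{Y_{W_j}|Y^{t_j}}\|q^{\otimes m}|\mathrm P_{Y^{t_j}}),\qquad L_j=\sum_{t\in W_j}\mathbb EE_t.$$
By the chain rule, $\sum_jD_j\le D(\mathrm P_{Y^N}\|q^{\otimes N})$.

In case II, each window fits the setting of Theorem 6 with $\beta=1$ and $F=Y^{t_j}$. Let $\varepsilon$ be the constant of that theorem. In each part we assume that the claimed bound fails and find a window satisfying (3)–(5). We first choose $c$ small and then $N$ large.

*Part 1).* Suppose $L\le cN^{3/5}(\log N)^{2/5}$. Take $m=\lceil N^{4/5}(\log N)^{1/5}\rceil$ and $\eta=m^{-1/4}$. Let $\Lambda=\log\frac{1-\delta}{\delta}$ and
$$G=D(\mathrm P_{E^N}\|\mathrm{Ber}(\delta)^{\otimes N})=Nh(\delta)+\Lambda L-H(E^N).$$
At $t=N$, inequality (14) becomes
$$D(\mathrm P_{Y^N}\|q^{\otimes N})+G\le\Lambda L.\tag{15}$$

Let $\delta_t=t^{-1}\sum_{i\le t}\mathbb EE_i$. Relative entropy with respect to a product law is superadditive, so Pinsker's inequality and convexity give $2t(\delta_t-\delta)^2\le G$. By concavity of $h$,
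$$H(E^t)-th(\delta)\le\Lambda t(\delta_t-\delta)\le\Lambda\sqrt{NG}\le\Lambda^{3/2}\sqrt c\,m.$$
By (14), every window satisfies (3) when $c$ is small.

Put $G_j=D(\mathrm P_{E_{W_j}}\|\mathrm{Ber}(\delta)^{\otimes m})$, so that $\sum_jG_j\le G$. By (15), some window has
$$D_j+G_j\le2\Lambda Lm/N\le3c\Lambda\sqrt{m\log m}.$$
This window satisfies (5) when $c$ is small.

By Hoeffding's inequality, the event in (4) has probability at most $e^{-2\varepsilon^2m}$ under $\mathrm{Ber}(\delta)^{\otimes m}$. By data processing, its true probability is at most $(G_j+\log2)/(2\varepsilon^2m)$. This is at most $\eta$ for large $N$. Thus (4) also holds, contradicting Theorem 6.

*Part 2).* Suppose $L\le cN^{2/3}(\log N)^{-2/3}$. Take $m=\lceil N^{2/3}(\log N)^{1/3}\rceil$ and $\eta=m^{-1/4}$. For large $N$ and all $t$,
$$H(E^t)\le\sum_{i=1}^NH(E_i)\le Nh(L/N)\le cm.\tag{16}$$
By (14), every window satisfies (3) when $c\le\varepsilon$, and $\sum_j(D_j+L_j)\le2cm$. Some window therefore has
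$$D_j+L_j\le4cm^2/N\le5c\sqrt{m\log m}.$$
This gives (5) for small $c$. Markov's inequality bounds the probability in (4) by $L_j/(\varepsilon m)\le\eta$. Again Theorem 6 is contradicted.

*Part 3).* Suppose $L\le cN^{2/3}/\log N$. Take $m=\lceil N^{2/3}\rceil$ and $\eta=\varepsilon$. Inequality (16) still holds.

Put $F_j=(S^{t_j},Y^{t_j})$, and define $D_j'$ as $D_j$ with $F_j$ in place of $Y^{t_j}$. Since $C_\Gamma=\log2$,
$$I(S^N;Y_{W_j}|F_j)=|W_j|\log2-D_j'.$$
Expand $N\log2=I(S^N;S^N,Y^N)$ window by window, counting the remainder as a last window. This gives
$$\sum_jD_j'=\sum_jH(S_{W_j}|F_j,Y_{W_j})\le\sum_{i=1}^NH(E_i)\le cm,$$
because $(F_j,Y_{W_j},E_{W_j})$ determines $S_{W_j}$. Since also $L\log N\le cm$, some full window has
$$D_j'+L_j\log N\le5c\sqrt m.$$

Agent 2's actions in this window depend on states inside it, so Theorem 6 does not apply to them directly. We build another estimate instead. With probability at least $1-\varepsilon/2$, the window contains at most $2L_j/\varepsilon$ errors. In that event, $S_{W_j}$ belongs to a list determined by $(F_j,Y_{W_j})$, of size at most
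$$(m+1)^{2L_j/\varepsilon}\le e^{10c\sqrt m/\varepsilon}.$$

Let $g$ be a uniformly random map from $\{0,1\}^m$ to a set of $M=\lceil(2/\varepsilon)e^{10c\sqrt m/\varepsilon}\rceil$ elements. The probability that another member of the list has the same image as $S_{W_j}$ is at most $\varepsilon/2$. Hence, for some fixed $g$ and $F=(F_j,g(S_{W_j}))$, a function of $(F,Y_{W_j})$ equals $S_{W_j}$ with probability at least $1-\varepsilon$. Taking this function as $B^m$ gives (4).

Adjoining $g(S_{W_j})$ to $F_j$ raises each of the left sides of (3) and (5) by at most $\log M$. By (14) and (16), they are at most $cm+\log M$ and $5c\sqrt m+\log M$, respectively. Both (3) and (5) thus hold for small $c$ and large $N$, which is the required contradiction. ∎

### B. Joint source-channel coding

Theorem 6 imposes no causality within its window. It therefore applies to the block coding problem of [7].

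**Corollary 15.** Let $0<p<1/2$, $\beta>1$, and $\delta\in(0,1/2)$ satisfy
$$\beta(\log2-h(p))=\log2-h(\delta).$$
There is $c>0$ such that, for all large $m$, every code that sends $m$ fair bits over $n=\beta m$ uses of a binary symmetric channel with crossover probability $p$ has expected bit error rate at least
$$\delta+c\sqrt{\log m/m}.$$

*Proof.* The channel is regular with $H(q)=\log2$, so (2) holds. Write the expected number of errors as $m\delta+L$, and define $G$ and $\Lambda$ as above. The computation leading to (15) gives
$$D(\mathrm P_{Y^n}\|q^{\otimes n})+G\le\Lambda L.$$
Suppose $L\le c\sqrt{m\log m}$, and take $F$ constant and $\eta=m^{-1/4}$. Then (3) is trivial, and (5) holds for small $c$. The probability in (4) is at most $(G+\log2)/(2\varepsilon^2m)\le\eta$ for large $m$. This contradicts Theorem 6. ∎

The order $n^{-1/2}$ is therefore not achievable in general. In this problem, separate source and channel coding already converges at the optimal order.

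## VI. Conclusion

Over $N$ stages, the limit given by the information constraint of [1] is approached within $O((\log N/N)^{2/5})$ when the constraint lowers the payoff, and within $O(N^{-1/3}(\log N)^{-2/3})$ otherwise. Both bounds are best possible over the models of case II, although particular models converge faster.

Two questions remain for case I. When $V=V_c$, our worst-case bounds differ by a factor $(\log N)^{1/3}$. When $V<V_c$, we have not shown that the exponent $2/5$ is optimal, and observing the past states may allow a better one.

## Appendix: Lemmas used in the proof of Theorem 7

### A. Proof of Lemma 8

Each density is a signed sum of at most four variables $\xi=-\log Q_Z(Z)$, where $Z$ is a subtuple of $(S,B,U,Y)$. Let $z_0=|\mathcal S||\mathcal B||\mathcal U||\mathcal Y|$. Then
$$\xi\ge0,\qquad\mathbb E\xi\le\log z_0,\qquad\mathbb Ee^{\xi/2}=\sum_z\sqrt{Q_Z(z)}\le\sqrt{z_0}.$$
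Thus $\mathbb Ee^{|\xi-\mathbb E\xi|/2}\le z_0$. Expanding the exponential gives
$$\mathbb Ee^{t(\xi-\mathbb E\xi)}\le1+4t^2z_0\qquad(|t|\le1/2).$$
Apply Chernoff's bound with $t=\pm\frac12\sqrt{\log N/m}$. A sum of $m$ independent copies of $\xi$ deviates from its mean by more than $(2z_0+10)\sqrt{m\log N}$ with probability at most $2N^{-5}$. Since $8N^{-5}\le N^{-2}$, we may take $K_0=8z_0+40$. ∎

### B. Proof of Lemma 9

Given $Z=z$, each candidate is accepted with some probability $\alpha\le1/T$. The probability that the first accepted candidate exists and equals $z'$ is
$$P(z'|z)\,\mathbf 1\{f\le T\}\,\frac1T\sum_{i=0}^{M-1}(1-\alpha)^i\ \ge\ P(z'|z)\,\mathbf 1\{f\le T\}\,\big(1-e^{-M/T}\big).$$
The resulting law and $P$ therefore dominate a common measure of mass at least $1-P(f>T)-e^{-M/T}$. ∎
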